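# Natural Star Products on Singular Reduced Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homological reduction yields continuous star products on many singular symplectic quotients, whereas manifolds and orbifolds carry star products given by bidifferential operators. We show that this difference is intrinsic. The reduced space of a Hamiltonian action of a compact Lie group admits a natural star product if and only if it is a symplectic orbifold. No hypothesis on the moment map is needed. An obstruction appears already in second order, where it is the curvature of the reduced Kähler metric of the local models. For a class of singularities that includes the (1,1,−1,−1)-resonance, several particles in the plane with zero angular momentum, and moduli spaces of flat connections, we exclude all local star products, whatever the orders of their cochains.

## 1 Introduction

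Two things are usually asked of a star product $f*g=fg+\sum_{k\ge1}\nu^k\mu_k(f,g)$. It should be an associative deformation in the direction of the Poisson bracket, and it should be local, so that the $\mu_k$ are bidifferential operators. If $\mu_k$ has order at most $k$ in each argument, the product is called *natural* [GR]. The products of Moyal, Fedosov and Kontsevich are natural. We ask to what extent locality survives singular phase space reduction.

Let a compact Lie group $K$ act on a symplectic manifold $M$ with equivariant moment map $J$, and let $M_0=J^{-1}(0)/K$. In the regular case, reduction produces differential star products on $M_0$ (Fedosov [F2]; Bordemann, Herbig and Waldmann [BHW]). Pflaum [P] extended Fedosov's construction to symplectic orbifolds. The first star products on reduced spaces that are not orbifolds are due to Herbig [H] and Bordemann, Herbig and Pflaum [BHP]. They assume that

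1. the components of $J$ generate the vanishing ideal of $J^{-1}(0)$, and
2. the Koszul complex on $J$ is acyclic.

The range of this method was enlarged in [HIP] and [HS]. Its contracting homotopies come from the extension and division theorems of Bierstone and Schwarz, so the resulting cochains are only known to be continuous. This leaves open whether the loss of locality is a defect of the method. Our main result decides which reduced spaces have a natural star product.

**Theorem 1.1.** *The Poisson algebra $C^\infty(M_0)$ admits a natural star product if and only if $M_0$ is a symplectic orbifold.*

The "if" part is essentially Pflaum's theorem. The converse is new, and it shows that his theorem is optimal among reduced spaces. Most of the rigidity is visible in second order.

**Theorem 1.2.** *If $C^\infty(M_0)$ admits a natural deformation modulo $\nu^3$, then the reduced Kähler metric of every linear local model of $M_0$ is flat, and $M_0$ is locally homeomorphic to quotients of vector spaces by finite unitary groups.*

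For the non-orbifold examples singled out in [H], we can drop every assumption on the orders.

**Theorem 1.3.** *Suppose that at some point of $J^{-1}(0)$ the stabilizer acts on the symplectic slice through a circle. Suppose that the slice is a sum $V_0\oplus V_+\oplus V_-$ of weight spaces of weights $0,1,-1$, with $V_\pm\ne0$ and $\dim_{\mathbb C}(V_+\oplus V_-)\ge3$. Then $C^\infty(M_0)$ admits no local deformation modulo $\nu^3$.*

No continuity, homogeneity or invariance of the star product is assumed in these theorems. We do not know whether "natural" can be replaced by "local" in Theorem 1.1 in full generality.

The closest earlier results concern coadjoint orbits. Cahen, Gutt and Rawnsley [CGR] excluded tangential differential star products on duals of semisimple Lie algebras. Astashkevich and Brylinski [AB] and Brylinski [B] showed that the graded equivariant star products on minimal nilpotent orbits and on $T^*\mathbb{RP}^n$ are in general not local. The question of when a linear symplectic quotient is an orbifold was studied by Herbig, Schwarz and Seaton [HSS1].

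Two known ideas enter our proof. A natural star product on a manifold determines a connection (Lichnerowicz [L]; Gutt and Rawnsley [GR]), and O'Neill's formula links flat quotients with polar actions (see [DK], [LT]). The new point is that, on a linear quotient, homogeneity forces this connection to be the Levi-Civita connection of the reduced metric, and also forces it to be holomorphic.

**How to read this paper.** Section 2 reduces the problem to a graded algebra. Theorem 1.2 is proved in Section 3. Sections 4 and 5 prove Theorems 1.1 and 1.3 and are independent of each other. Two auxiliary lemmata are in the appendix. All functions are complex valued.

## 2 Preparatory material

### 2.1 Hamiltonian reduction

Put $Z=J^{-1}(0)$. The algebra $C^\infty(M_0)$ consists of the restrictions to $Z$ of smooth invariant functions on $M$. We write $X_f=\{f,\,\cdot\,\}$.

**Definition 2.1.** $M_0$ is a *symplectic orbifold* if each point has a neighborhood which, together with its Poisson algebra of smooth functions, is isomorphic to a neighborhood of the origin in $\mathbb C^n/\Gamma$ for a finite subgroup $\Gamma\subset U(n)$.

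By [SL, Theorem 5.1], a neighborhood of the class of $z\in Z$ is isomorphic, in the same sense, to a neighborhood of the origin in the reduced space of the symplectic slice at $z$. This slice is a unitary representation of the stabilizer $K_z$, and we call its reduced space a *linear local model*.

Unless stated otherwise, we therefore assume from now on that $M=V$ is a unitary representation of $K$ with its quadratic moment map. Let $G=K_{\mathbb C}$, let $\pi:V\to Y=\operatorname{Spec}\mathbb C[V]^G$ be the quotient map, and let $n=\dim Y$. We use the following standard facts [KN], [SL], [Sj].

* The variety $Y$ is irreducible and normal, and $\pi$ induces a homeomorphism $M_0\to Y$. For $z\in Z$ the orbit $Gz$ is closed, with stabilizer $(K_z)_{\mathbb C}$.
* The principal stratum $M_0^\circ$ is connected and dense. It corresponds to a smooth Zariski open subset of $Y$. Points of $Z$ lying over it are called *principal*.
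* For principal $z$ put
$$\mathfrak c_z=\{u\in V^{K_z}: u\perp \mathfrak g z\}.$$
Then $d\pi$ maps $\mathfrak c_z$ isomorphically onto $T_{\pi(z)}Y$. This gives $M_0^\circ$ a Kähler metric whose Kähler form is the reduced symplectic form. Near $z$, it is the regular Kähler reduction of $V^{K_z}$ by $N_K(K_z)/K_z$.

We denote the Levi-Civita connection of this metric by $\nabla$.

Let $A$ be the algebra of restrictions to $Z$ of invariant polynomials in $z$ and $\bar z$. It is bigraded, $A=\bigoplus A_{r,s}$, by the degrees in $z$ and $\bar z$. We write $A_d$ for the part of total degree $d$, and $A_{*,s}=\bigoplus_rA_{r,s}$. Thus $A_{*,0}=\mathbb C[Y]$, and the bracket has bidegree $(-1,-1)$. Elements of $A$ are real analytic on the connected dense set $M_0^\circ$, and $M_0$ is semialgebraic of dimension $2n$. Hence $A$ is a domain of transcendence degree $2n$.

Put $H=|z|^2\in A_{1,1}$. The form $\partial H$ on $M_0^\circ$ pulls back to the restriction of $\sum\bar z_i\,dz_i$, because both vanish in the orbit directions and agree on $\mathfrak c_z$. So $H$ is a Kähler potential. For holomorphic coordinates $q^i$ near $x\in M_0^\circ$, put $p_i=\partial H/\partial q^i$. Up to a constant, the symplectic form is $\sum dp_i\wedge dq^i$. Let $\mathcal P_j$ be the space of germs at $x$ of homogeneous polynomials of degree $j$ in the $p_i$ with holomorphic coefficients. It does not depend on the coordinates.

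**Lemma 2.2.** *There are holomorphic vector fields $\xi_1,\dots,\xi_n$ on $Y$, forming a frame at $x$, such that $h_i:=\partial H(\xi_i)$ belongs to $A_{*,1}$. Every finite jet at $x$ of an element of $\mathcal P_j$ is the jet of an element of $A_{*,j}$.*

**Proof.** Let $z$ lie over $x$ and let $u\in\mathfrak c_z$. The map $gz\mapsto gu$ is well defined on the closed orbit $Gz$. Since $G$ is reductive, it extends to an equivariant polynomial map $\xi:V\to V$, which descends to a vector field on $Y$. The function $\partial H(\xi)$ is the restriction of the invariant polynomial $v\mapsto\sum\xi^i(v)\bar v_i$, so it lies in $A_{*,1}$. Now let $u$ run through a basis of $\mathfrak c_z$.

The $p_i$ are combinations of the $h_i$ with holomorphic coefficients, and $\mathbb C[Y]$ realizes all finite holomorphic jets at $x$. This gives the second claim. □

The differentials $dq^i,dp_i$ span the complexified cotangent space. Hence $A$ realizes all finite jets of smooth functions at $x$.

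### 2.2 Star products

A *deformation* of a Poisson algebra is an associative product $f*g=fg+\sum_{k\ge1}\nu^k\mu_k(f,g)$ with unit $1$ and bilinear cochains $\mu_k$, such that
$$\mu_1(f,g)-\mu_1(g,f)=\{f,g\}.$$
For a deformation *modulo $\nu^3$*, only $\mu_1$ and $\mu_2$ are given, and associativity is required modulo $\nu^3$.

As usual, an operator on a commutative algebra has order at most $m$ if all its $(m+1)$-fold commutators with multiplications vanish.

**Definition 2.3.** A deformation of $C^\infty(M_0)$ is *local* if $\operatorname{supp}\mu_k(f,g)\subset\operatorname{supp}f\cap\operatorname{supp}g$ for all $k,f,g$. It is *natural* if $\mu_k$ has order at most $k$ in each argument.

Natural deformations are local. The open strata of $M_0$ are dense, so a deformation is natural exactly when it is given on these strata by a natural star product in the usual sense. Theorem 1.1 therefore does not depend on how one defines differential operators on a singular space.

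A multilinear operator on $A$ has *bidegree* $(r,s)$ if it adds $(r,s)$ to the sum of the bidegrees of its arguments. Its *degree* is then $r+s$. Put $\hat A=\prod_dA_d$.

**Lemma 2.4.** *A local deformation near the origin of $M_0$ induces a deformation of $\hat A$ with cochains $\sum_w\mu_{k,w}$. Here $\mu_{k,w}$ is a bidifferential operator on $A$ of degree $w$, which vanishes for $w\ll0$. If the deformation is natural, then $\mu_{k,w}$ has order at most $k$ in each argument. The same holds modulo $\nu^3$.*

**Proof.** Let $\mathcal C$ be the algebra of germs at the origin and $\mathfrak m$ its maximal ideal. By Lemma A.1, each $\mu_k$ has finite order on $\mathcal C$.

The expansion $f(tz)\sim\sum t^df_d(z)$, for $z\in Z$, defines a Poisson morphism $\mathcal C\to\hat A$. Let $\mathcal C_{\ge d}$ consist of the germs whose components of degree less than $d$ vanish. Choose homogeneous generators $\sigma_i$ of the real invariant polynomials, of degrees between $1$ and $\kappa$. We claim that
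$$\mathcal C_{\ge\kappa j}\subset\mathfrak m^j\subset\mathcal C_{\ge j}.$$
The second inclusion is clear. For the first, write $f=F(\sigma)$ with $F$ smooth, by Schwarz's theorem [S]. Taylor's formula gives $f=a+f'$ with $a\in A$ and $f'\in\mathfrak m^{\kappa j}$. If $f\in\mathcal C_{\ge\kappa j}$, then $a$ has only components of degree at least $\kappa j$, so $a\in\mathfrak m^j$.

Thus $\hat A$ is the $\mathfrak m$-adic completion of $\mathcal C$. An operator of order $m$ maps $\mathfrak m^{j+m}$ into $\mathfrak m^j$, so the cochains pass to $\hat A$. Their homogeneous components satisfy the same bounds on the order. An operator of order $m$ is determined by its values on products of at most $m$ generators, so the components of very negative degree vanish. □

## 3 The obstruction in second order

### 3.1 Counting derivatives

A multidifferential operator $D$ on $A$ extends uniquely to one on $M_0^\circ$. Indeed, choose $a_1,\dots,a_{2n}\in A$ with independent differentials at $x$. Then $A$ is algebraic over $\mathbb C[a_1,\dots,a_{2n}]$, and a differential operator is determined by its restriction to this subring. So near $x$ the operator $D$ is a polynomial in the $\partial/\partial a_i$ with coefficients in $A$.

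In the next lemma, the derivatives in a term of $D$ are counted over all arguments together.

**Lemma 3.1.** *Let $D$ be a multidifferential operator on $A$ of bidegree $(r,s)$.*

1. *Let $f_i\in\mathcal P_{j_i}$. Then $D(f_1,\dots,f_l)$ is zero if $\sum j_i+s<0$, and holomorphic if $\sum j_i+s=0$.*
2. *Suppose that $D$ has order at most $2$ in each argument, and expand it in terms of $f_i$, $df_i$ and $\nabla^2f_i$. Then every term contains at least $-r$ holomorphic and at least $-s$ antiholomorphic derivatives. In particular, its total order is at least $-r-s$.*
3. *Suppose that $H=\sum|w_i|^2$ in some holomorphic coordinates $w_i$. Then the conclusion of 2 holds in these coordinates for $D$ of any order. If moreover $D$ has total order at most $-r-s$, its coefficients are constant.*

**Proof.** 1. At any given point, replace $f_i$ by an element of $A_{*,j_i}$ with the same jet of high order (Lemma 2.2). Then $D(f_1,\dots,f_l)$ has the same $1$-jet there as an element of $A_{*,\sum j_i+s}$. This space is zero in the first case and is $\mathbb C[Y]$ in the second.

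2. Choose Kähler normal coordinates $w$ centered at $x$, so that
$$H=\phi(w)+\overline{\phi(w)}+|w|^2+O(|w|^4)$$
with $\phi$ holomorphic. The Christoffel symbols vanish at $x$, and $\bar w_i=p_i-\partial_i\phi+O(|w|^3)$. Hence $w^\alpha\bar w^\beta$ has the same $2$-jet as an element of $\sum_{j\le|\beta|}\mathcal P_j$.

The coefficients of $D$ at $x$ are, up to factorials, its values at $x$ on tuples of such monomials. By 1, these values vanish when $\sum|\beta_i|<-s$. The statement about holomorphic derivatives follows by complex conjugation.

3. Now $\bar w_i=p_i$ exactly, so the argument for 2 works for all orders. Suppose that the total order is at most $-r-s$. Then every term has exactly $-r$ holomorphic and $-s$ antiholomorphic derivatives. Its coefficient is a constant multiple of the function
$$D(w^{\alpha_1}\bar w^{\beta_1},\dots,w^{\alpha_l}\bar w^{\beta_l}),\qquad \sum|\alpha_i|=-r,\quad\sum|\beta_i|=-s.$$
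This function is holomorphic by 1, and antiholomorphic by conjugation. □

### 3.2 Flatness

**Proposition 3.2.** *Let $B$ and $C$ be bidifferential operators on $A$ of degrees $-2$ and $-4$, and of orders at most $1$ and $2$ in each argument. If $fg+\nu B(f,g)+\nu^2C(f,g)$ is a deformation modulo $\nu^3$, then $M_0^\circ$ is flat.*

**Proof.** Since $1$ is the unit, $B$ is a biderivation. Define vector fields $\lambda_f=B(f,\,\cdot\,)$ and $\rho_f=B(\,\cdot\,,f)$, so that $X_f=\lambda_f-\rho_f$. Associativity in order $\nu^2$ reads
$$C(fg,h)+C(f,g)h+B(B(f,g),h)=C(f,gh)+fC(g,h)+B(f,B(g,h)).\tag{3.1}$$
This identity holds for all smooth functions on $M_0^\circ$, because $A$ realizes all jets.

Apply Lemma 3.1(2) to the bihomogeneous components of $C$. It shows that $C(f,g)$ depends only on $\nabla^2f$ and $\nabla^2g$. Therefore $C(fg,h)-fC(g,h)-gC(f,h)$ depends at a point $x$ only on $df$, $dg$ and $\nabla^2h$.

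To compute it, we may assume that $f$, $g$, $h$ and $dh$ vanish at $x$. Then $gh$ has vanishing $2$-jet, and (3.1) becomes $C(fg,h)(x)=\lambda_f\lambda_gh(x)$. This proves the first of the following two identities, and the second is obtained in the same way:
$$\begin{aligned}
\nabla^2h(\lambda_f,\lambda_g)&=C(fg,h)-fC(g,h)-gC(f,h),\\
\nabla^2h(\rho_f,\rho_g)&=C(h,fg)-fC(h,g)-gC(h,f).
\end{aligned}\tag{3.2}$$

Next, the Leibniz rule gives
$$B(f,B(h,g))=(\nabla_{\lambda_f}B)(dh,dg)+\nabla^2h(\lambda_f,\rho_g)+\nabla^2g(\lambda_f,\lambda_h).\tag{3.3}$$
The left side is an operator on $A$ of degree $-4$. The first term on the right has total order $3$, so it vanishes by Lemma 3.1(2).

For $f,g,h\in A$, equations (3.2) and (3.3) show that $\nabla^2h(\lambda_f,\lambda_g)$, $\nabla^2h(\rho_f,\rho_g)$ and $\nabla^2h(\lambda_f,\rho_g)$ all belong to $A$. Consequently
$$\nabla^2h(X_f,X_g)\in A\qquad\text{for all }f,g,h\in A.$$
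The scalars $\mathbb C^\times$ act on $M_0^\circ$ by homotheties and so preserve $\nabla$. Hence this expression has bidegree $(-2,-2)$.

Take $h\in A_{*,0}$, and take $f=h_i$ and $g=h_j$ from Lemma 2.2. The result lies in $A_{*,0}$, so it is holomorphic. The Hessian of a holomorphic function has type $(2,0)$, and the $(1,0)$-part of $X_{h_i}$ is a nonzero constant multiple of $\xi_i$. Thus $\nabla^2h(\xi_i,\xi_j)$ is holomorphic for every $h\in\mathbb C[Y]$.

Letting $h$ run through a system of local coordinates, we see that the Christoffel symbols $\Gamma^k_{ij}$ are holomorphic. The curvature of a Kähler metric is $\bar\partial\Gamma^k_{ij}$ up to sign, so it vanishes. □

### 3.3 A linear section

**Proposition 3.3.** *The manifold $M_0^\circ$ is flat if and only if $\mathfrak c_z\subset Z$ for all principal $z$.*

*Suppose this holds. Fix $\mathfrak c=\mathfrak c_z$, and let $\Gamma$ be the image of $N_K(\mathfrak c)$ in $U(\mathfrak c)$. Then:*

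1. *$\Gamma$ is finite, and $\mathfrak c/\Gamma\to M_0$ is a homeomorphism.*
2. *On the set $\mathfrak c^\circ$ of principal points of $\mathfrak c$, the map to $M_0^\circ$ is a local Kähler isometry.*
3. *Let $P$ be the algebra of polynomials in $w,\bar w$ on $\mathfrak c$. Restriction embeds $A$ into $P^\Gamma$. This extension is finite, and the two rings have the same field of fractions.*

**Proof.** Write $(\,\cdot\,,\cdot\,)$ for the real scalar product and put $\mathfrak n=\mathfrak k^{K_z}$. Near $z$, the set $Z\cap V^{K_z}$ is a submanifold of $V^{K_z}$ with normal space $i\mathfrak nz$. It maps to $M_0^\circ$ by a Riemannian submersion with vertical space $\mathfrak nz$.

For $u,u'\in\mathfrak c_z$ and $\xi\in\mathfrak n$, the second fundamental form $\mathrm{II}$ and O'Neill's tensor $\Theta$ satisfy
$$(\mathrm{II}(u,u'),i\xi z)=-(u',i\xi u),\qquad(\Theta_uu',\xi z)=-(u',\xi u).$$
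Hence $\mathrm{II}(iu,iu)=\mathrm{II}(u,u)$, $\mathrm{II}(u,iu)=0$ and $|\Theta_u(iu)|=|\mathrm{II}(u,u)|$. By the formulas of Gauss and O'Neill, the holomorphic sectional curvature of a unit vector $u$ is $4|\mathrm{II}(u,u)|^2$.

This vanishes exactly when $J(u)$ vanishes on $\mathfrak n$. Since $J(u)$ is fixed by $K_z$, that means $J(u)=0$. A Kähler metric is flat exactly when its holomorphic sectional curvature vanishes, so the first claim follows.

Now let $\mathfrak c\subset Z$. Polarizing $J|_{\mathfrak c}=0$ gives $\mathfrak g\mathfrak c\perp\mathfrak c$. So $\Gamma$ has trivial Lie algebra and is finite.

The map $\pi:\mathfrak c\to Y$ is homogeneous, and its fibre over the origin is $\{0\}$ because $\mathfrak c\subset Z$. It is therefore finite. It is surjective because $\dim\mathfrak c=n$.

If $u\in\mathfrak c^\circ$, then $K_u$ contains $K_z$ and is conjugate to it, so $K_u=K_z$. Hence $\mathfrak c\subset\mathfrak c_u$, and equality holds by dimension. This proves 2. If both $u$ and $ku$ lie in $\mathfrak c^\circ$, then $k\mathfrak c=\mathfrak c_{ku}=\mathfrak c$. So $\mathfrak c/\Gamma\to Y$ is finite and birational. As $Y$ is normal, it is an isomorphism, which proves 1.

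By 1, restriction to $\mathfrak c$ is injective on $A$. Let $\Gamma\times\Gamma$ act separately on $w$ and $\bar w$. The algebra $A$ contains $\mathbb C[\mathfrak c]^\Gamma$ and its complex conjugate, hence it contains $P^{\Gamma\times\Gamma}$. Thus $P$ is finite over $A$.

By Galois theory, $\operatorname{Frac}A$ is the fixed field of a subgroup of $\Gamma\times\Gamma$ containing the diagonal. This subgroup fixes $H=\sum w_i\bar w_i$, so it equals the diagonal. This proves 3. □

**Proof of Theorem 1.2.** Pass to a linear local model and apply Lemma 2.4. By Lemma 3.1(2), $\mu_{1,w}=0$ for $w<-2$. The component of degree $-4$ of the associativity equation in order $\nu^2$ is therefore (3.1) for $B=\mu_{1,-2}$ and $C=\mu_{2,-4}$. Now apply Propositions 3.2 and 3.3. □

## 4 Natural star products and orbifolds

Theorem 1.2 identifies $M_0$ with an orbifold as a topological space. The higher orders of the star product identify the smooth functions as well.

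**Proposition 4.1.** *Suppose that a neighborhood of the origin in the linear quotient $M_0$ carries a natural star product. Then $A=P^\Gamma$, and restriction is an isomorphism of Poisson algebras $C^\infty(M_0)\to C^\infty(\mathfrak c)^\Gamma$.*

**Proof.** By the proof of Theorem 1.2, Proposition 3.3 applies. Lift the operators $\mu_{k,w}$ to the connected set $\mathfrak c^\circ$. They are $\Gamma$-invariant and have total order at most $2k$.

By Lemma 3.1(3), they vanish for $w<-2k$, and $\mu_{k,-2k}$ has constant coefficients. Since the lower components vanish, the $\mu_{k,-2k}$ satisfy the associativity equations among themselves. These equations hold on all of $P$, because $A$ realizes all jets. Hence
$$f\circ g=fg+\sum_{k\ge1}\mu_{k,-2k}(f,g)$$
is an associative product on $P$. The sum is finite for degree reasons.

This product is filtered by degree, and its associated graded algebra is $P$. Linear functions satisfy $a\circ b-b\circ a=\{a,b\}$. So $(P,\circ)$ is a Weyl algebra, on which $\Gamma$ acts by linear symplectic automorphisms. The subspace $A\subset P^\Gamma$ is closed under $\circ$. By Proposition 3.3(3) and Lemma A.2, $A=P^\Gamma$.

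By Schwarz's theorem, every element of $C^\infty(\mathfrak c)^\Gamma$ is a smooth function of generators of $P^\Gamma=A$. So restriction is surjective. It is injective by Proposition 3.3(1). It preserves brackets by Proposition 3.3(2) and the density of $\mathfrak c^\circ$. □

**Proof of Theorem 1.1.** Let $M$ be arbitrary again. A natural star product restricts to open subsets. Proposition 4.1, applied to each linear local model, shows that $M_0$ is a symplectic orbifold.

Conversely, suppose that $M_0$ is covered by charts as in Definition 2.1. By Strub's theorem [St], a diffeomorphism between quotients of vector spaces by finite linear groups lifts locally to a diffeomorphism of the vector spaces. The charts therefore form an orbifold atlas. The lifts are symplectic, since they are so on a dense set.

A partition of unity gives a torsion free symplectic connection on this orbifold. Fedosov's product [F1] is natural and is canonically determined by the connection. Its local versions are thus invariant and glue to a natural star product on $M_0$. This is the construction of [P]. □

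Recall that $V$ is *2-large* if the principal isotropy groups of $G$ are finite, the complement of the principal locus in $V$ has codimension at least $2$, and for every $j\ge1$ the points with $j$-dimensional stabilizer form a set of codimension at least $j+2$. This condition holds generically; see [HSS2].

**Corollary 4.2.** *Let $K$ be connected and nontrivial, and let $V$ be 2-large. Then $M_0$ has a continuous star product, but no natural one.*

**Proof.** By [HS], the two hypotheses listed in the introduction hold. So [BHP] gives a continuous star product. A natural one would give, by Proposition 4.1, a graded regular symplectomorphism from $M_0$ onto a linear symplectic orbifold. For 2-large representations, this is excluded by [HSS1, Theorem 1.3]. □

## 5 Local star products on circle quotients

Let $V=V_0\oplus V_+\oplus V_-$ be as in Theorem 1.3, and put $N=\dim_{\mathbb C}(V_+\oplus V_-)$. We use the symmetry of this singularity to turn any local deformation into a natural one.

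Put $x=(z_+,\bar z_-)$ and $y=(\bar z_+,-z_-)$. The invariant polynomials are generated by the linear functions on $V_0$ and the products $x_iy_j$. The set $Z$ is given by $\sum x_iy_i=0$. It is Zariski dense in this irreducible complex quadric, because it contains smooth real points. Hence
$$A=\mathbb C[E]\otimes\mathbb C[\overline{\mathcal O}],\qquad E=V_0\oplus\bar V_0,$$
where $\mathcal O\subset\mathfrak{sl}_N$ is the orbit of traceless matrices of rank one.

The space $A_2$ contains the semisimple Lie algebra $\mathfrak s=\mathfrak{sp}(E)\oplus\mathfrak{sl}_N$, which acts on $A$ by Poisson derivations of degree zero. Put $U=E\times\mathcal O$. A bidifferential operator on $A$ of total order $m$ has a principal symbol $\phi(\xi,\eta)$ on $U$. This is a homogeneous polynomial of degree $m$ in two covectors. We call $\phi$ a *cocycle* if
$$\phi(\xi+\eta,\zeta)+\phi(\xi,\eta)=\phi(\xi,\eta+\zeta)+\phi(\eta,\zeta).$$
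In what follows, "degree" refers to the grading of $A$.

**Lemma 5.1.** *A symmetric $\mathfrak s$-invariant cocycle $\phi$ of order $m\ge2$ and of negative degree is zero.*

**Proof.** In characteristic zero, a symmetric polynomial cocycle has the form
$$\phi(\xi,\eta)=t(\xi+\eta)-t(\xi)-t(\eta),\qquad t(\xi)=\frac{\phi(\xi,\xi)}{2^m-2}.$$
So it suffices to show that every invariant symmetric multivector field $t$ on $U$ has degree zero. We may treat the two factors of $U$ separately.

On $E$, classical invariant theory shows that the invariant fields are the polynomials in the Euler field.

On $\mathcal O$, consider the point $e=E_{1N}$. Put $h=E_{11}-E_{NN}$, and let $\mathfrak u$ be spanned by the $E_{1j}$ and $E_{jN}$ with $1<j<N$. Then
$$T_e\mathcal O=\mathbb Ce\oplus\mathfrak u\oplus\mathbb Ch,$$
and both $e$ and $\mathfrak u$ stabilize $e$. On the symmetric algebra of $T_e\mathcal O$, the element $e$ acts as $-2e\,\partial/\partial h$. So $t(e)$ does not involve $h$.

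The bracket $\mathfrak u\times\mathfrak u\to\mathbb Ce$ is nondegenerate. So invariance under $\mathfrak u$ shows that $t(e)$ does not involve $\mathfrak u$ either. Thus $t$ is again a polynomial in the Euler field, and it has degree zero. □

**Proof of Theorem 1.3.** Suppose that a local deformation modulo $\nu^3$ exists, and pass to $\hat A$ by Lemma 2.4. Write $\mu_1=\frac12\{\,,\}+\sigma$, where $\sigma$ is a symmetric Hochschild cocycle. For an operator $T$ put
$$\delta T(f,g)=fT(g)-T(fg)+T(f)g.$$

*Step 1: the first cochain.* For $f\in\mathfrak s$, the commutator with $f$ is a derivation of the deformed product. In order $\nu^2$ this says that
$$f\cdot\sigma=\delta\big(\mu_2(f,\,\cdot\,)-\mu_2(\,\cdot\,,f)\big),$$
where the left side is the action of $\mathfrak s$ on cochains. So each homogeneous component $\sigma_w$ is invariant modulo coboundaries of differential operators.

The operators of given degree and bounded order form a finite dimensional $\mathfrak s$-module. By complete reducibility,
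$$\sigma_w=\sigma_w'+\delta T_w,$$
with $\sigma'_w$ invariant and $T_w$ a differential operator of degree $w$. We take $T_w=0$ whenever $\sigma_w=0$.

Conjugating the product by $1-\nu\sum_wT_w$, we may assume that $\sigma$ is invariant. The new cochains still have bidifferential homogeneous components, which vanish in very negative degrees.

If $w<0$, the principal symbol of $\sigma_w$ is a symmetric invariant cocycle of negative degree. By Lemma 5.1, $\sigma_w=0$ for all $w<0$.

*Step 2: the second cochain.* It follows that $B=\frac12\{\,,\}$ and $C=\mu_{2,-4}$ satisfy (3.1). This is an inhomogeneous linear equation for $C$. It is preserved by $\mathfrak s$ and, as $B$ is antisymmetric, by exchanging the arguments of $C$. So we may assume that $C$ is invariant and symmetric.

Let $m$ be the total order of $C$ and $\phi$ its principal symbol. The terms of (3.1) involving $B$ have total order at most $4$. If $m>4$, then $\phi$ is a cocycle, which contradicts Lemma 5.1. So $m\le4$.

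Let $\Pi$ be the Poisson tensor. The part of order $4$ of (3.1) is solved by the Moyal symbol $\frac18\Pi(\xi,\eta)^2$. The symbol of order $4$ of $C$ differs from it by a symmetric invariant cocycle of degree $-4$. By Lemma 5.1 the two are equal.

Since $C$ vanishes when an argument is constant, its terms of total order at most $3$ have order at most $2$ in each argument. Thus $C$ has order at most $2$ in each argument.

*Step 3: the contradiction.* By Proposition 3.2, $M_0^\circ$ is flat. Assume without loss of generality that $\dim V_-\ge2$. Choose unit vectors $v_\pm\in V_\pm$ and a nonzero $u\in V_-$ orthogonal to $v_-$. Then $z=v_++v_-$ is principal and $u\in\mathfrak c_z$, but $J(u)\ne0$. This contradicts Proposition 3.3. □

We close with three examples.

**Example 1** (The (1,1,−1,−1)-resonance). Here $V_+=V_-=\mathbb C^2$. The continuous star product constructed in [H] and [BHP] is not local. The same is true of every other deformation of this reduced algebra.

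**Example 2** (Zero angular momentum for $m$ particles in the plane). Here $V_+=V_-=\mathbb C^m$. For $m=1$ the reduced space is the orbifold $\mathbb C/\pm1$, which has a natural star product. For $m\ge2$ it has a continuous star product by [H], and no local one.

**Example 3** (Flat connections). Consider the moduli space of flat $SU(k)$-connections, $k\ge2$, on a closed surface of genus $g\ge2$. It is locally modeled on linear symplectic quotients [Hu], and our proof uses only these models. At a sum of two non-isomorphic irreducible connections of ranks $k_1$ and $k_2$, the model is as in Theorem 1.3 with
$$\dim V_\pm=(g-1)k_1k_2.$$
So for $(g,k)\neq(2,2)$, the Poisson algebra of smooth functions on the moduli space has no local star product.

## Appendix A Auxiliary material

### A.1 Local operators have locally finite order

The following is Peetre's argument [Pe]. We include it because our spaces are singular.

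**Lemma A.1.** *A local bilinear operator $\mu$ on an open subset of $M_0$ has finite order in each argument near every point $x_0$.*

**Proof.** Embed a neighborhood of $x_0$ into a Euclidean space by generators of the invariants. The smooth functions on it are then the restrictions of smooth functions. We claim that there is an $m$ with the following property: if $x\ne x_0$ is close to $x_0$ and the ambient $m$-jet of $f$ vanishes at $x$, then $\mu(f,g)(x)=0$ for all $g$.

Suppose not. Then there are points $x_j\to x_0$, lying in pairwise disjoint balls, and functions $f_j,g_j$, such that the $j$-jet of $f_j$ vanishes at $x_j$ and $\mu(f_j,g_j)(x_j)\ne0$.

Cut off and rescale $g_j$ so that it is supported in the $j$-th ball and has $C^j$-norm at most $2^{-j}$. Rescale $f_j$ so that $\mu(f_j,g_j)(x_j)=j$. Since the $j$-jet of $f_j$ vanishes, cutting it off in a small enough ball makes its $C^j$-norm at most $2^{-j}$ too. By locality, this does not change the value at $x_j$.

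The sums $f=\sum f_j$ and $g=\sum g_j$ are smooth, and $\mu(f,g)(x_j)=j$. This contradicts the continuity of the function $\mu(f,g)$ at $x_0$, and the claim follows.

Hence the $(m+1)$-fold commutators in the first argument vanish at all $x\ne x_0$ near $x_0$. They vanish at $x_0$ by continuity, the case of an isolated point being trivial. The second argument is treated in the same way. □

### A.2 Subalgebras of the invariant Weyl algebra

The next lemma is a version of the usual conductor argument.

**Lemma A.2.** *Let $P$ be a polynomial ring in $2n$ variables, with a product $\circ$ that makes it a Weyl algebra whose associated graded algebra for the degree filtration is $P$. Let a finite group $\Gamma$ act faithfully and linearly by automorphisms of both products. Let $A\subset P^\Gamma$ be a graded subalgebra that is closed under $\circ$. If $P^\Gamma$ is finite over $A$ and has the same field of fractions, then $A=P^\Gamma$.*

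**Proof.** The case $n=0$ is trivial. The Weyl algebra is simple and its units are scalars, so $\Gamma$ acts by outer automorphisms. Hence $\mathcal B=(P^\Gamma,\circ)$ is simple [Mo, Corollary 2.6].

Let $b_1,\dots,b_l$ be homogeneous generators of the $A$-module $P^\Gamma$. By induction on the degree, $\mathcal B=\sum A\circ b_i=\sum b_i\circ A$.

The quotient $P^\Gamma/A$ is a finitely generated torsion $A$-module. So its part of degree at most $d$ has dimension $O(d^{2n-1})$, whereas the corresponding dimension for $A$ grows like $d^{2n}$. The linear map
$$A\to(P^\Gamma/A)^l,\qquad a\mapsto(b_i\circ a)_i,$$
raises degrees by a bounded amount, so it has a nonzero kernel.

Thus $\mathcal B\circ a\subset A$ for some nonzero $a\in A$. In the same way, $a'\circ\mathcal B\subset A$ for some nonzero $a'\in A$. Then $A$ contains the two-sided ideal of $\mathcal B$ generated by $a\circ a'\ne0$. This ideal is all of $\mathcal B$. □
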